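# Splitting into infinitely many pieces — a model for $\mathfrak s_\omega<\mathfrak s(\mathfrak{pr})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $f:\omega\to\omega$ *completely splits* a set $A\subseteq\omega$ if it takes every value infinitely often on $A$. The partition splitting number $\mathfrak s(\mathfrak{pr})$ is the least number of functions needed to split every infinite set completely. We show that it is consistently larger than the $\aleph_0$-splitting number $\mathfrak s_\omega$, and hence larger than $\mathfrak s$. In our model $\mathfrak s_\omega=\aleph_1$, yet for any $\aleph_1$ functions there is one infinite set which each of them divides into finitely many pieces where it is constant or one-to-one. We also show that a forcing of size $\aleph_1$ which preserves $\omega_1$ cannot destroy complete splitting without adding a dominating or an unsplit real.

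## Introduction

*History and motivation.* A real $x\in2^\omega$ *splits* $A\subseteq\omega$ if it takes both values infinitely often on $A$. The *splitting number* $\mathfrak s$ is the least size of a family of reals such that every infinite set is split by one of them. In the language of [Br], $\mathfrak s$ is the evasion number of the simplest predictors, those which guess that a function will repeat the value it had at the previous point of their domain. Two general questions of [Br] about evasion numbers therefore apply to $\mathfrak s$.

The first is what happens when countably many opponents must be defeated at once [Br, 3.5]. For splitting, this leads to the *$\aleph_0$-splitting number*
$$\mathfrak s_\omega:=\min\{|X|;\ X\subseteq 2^\omega\text{ and any countably many infinite sets are all split by one }x\in X\},$$
which was studied by Kamburelis and Węglorz [KW].

The second is how much depends on the alphabet. By [Br, Theorem C], all finite alphabets give the same evasion number, while the alphabet $\omega$ consistently gives a different one. For splitting, finite alphabets again give nothing new, since repeated splitting cuts a set into any finite number of infinite pieces. The alphabet $\omega$ gives the *partition splitting number*
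$$\mathfrak s(\mathfrak{pr}):=\min\{|X|;\ X\subseteq \omega^\omega\text{ and every infinite set is completely split by some }f\in X\}.$$

This cardinal is due to Raghavan [R], who characterized it in several ways and proved $\mathrm{cov}^*(\mathcal Z_0)\le\max\{\mathfrak b,\mathfrak s(\mathfrak{pr})\}$ for the density zero ideal $\mathcal Z_0$. Clearly $\mathfrak s\le\mathfrak s(\mathfrak{pr})$. Raghavan showed that equality follows from a weak guessing principle: it suffices to have $\mathfrak s$ many countably infinite subsets of $\mathfrak s$ such that every subset of size $\mathfrak p$ contains one of them. Whether equality holds in $ZFC$ was left open there.

*Results.* We separate $\mathfrak s(\mathfrak{pr})$ even from $\mathfrak s_\omega$.

**Theorem A.** *It is consistent with $ZFC$ that $2^\omega=\aleph_2$ and:*

(a) *$\mathfrak s=\mathfrak s_\omega=\aleph_1$;*

(b) *for every $X\subseteq\omega^\omega$ of size $\aleph_1$ there is an infinite $A\subseteq\omega$ such that, for each $f\in X$, the set $A$ is a finite union of sets on each of which $f$ is constant or one-to-one.*

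*In particular, $\mathfrak s_\omega<\mathfrak s(\mathfrak{pr})$ is consistent.*

By (b), each $f\in X$ takes only finitely many values infinitely often on $A$. By (a), the number of pieces cannot in general be bounded independently of $f$.

The usual ccc arguments for $\mathfrak s=\aleph_1$ produce reals $x_\delta$, $\delta<\omega_1$, such that every infinite set is split by all but countably many of them. This is too much for our purpose, because a sufficiently fast ground model sequence of the $x_\delta$ then yields a complete splitting. Our forcing instead chooses generically which $x_\delta$ continue to split. Each iterand is ccc, and its conditions protect only finitely many $x_\delta$. Countable supports let us protect the same $x_\delta$ at countably many stages.

The iteration adds dominating reals. Our second result explains why.

**Theorem B.** *Let $V[G]$ be an extension by a forcing with a dense subset of size at most $\aleph_1$. Suppose $\omega_1$ is preserved, and the reals of $V$ form an unbounded and a splitting family in $V[G]$. Then every infinite subset of $\omega$ in $V[G]$ is completely split by a function from $V$.*

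**Corollary C.** *Assume $CH$. In every ccc extension, and in every extension by a countable support iteration of length $\omega_2$ of proper forcings of size at most $\aleph_1$, the equality $\mathfrak b=\mathfrak s=\aleph_1$ implies $\mathfrak s(\mathfrak{pr})=\aleph_1$.*

Sections 2 and 3 contain the proof of Theorem A, and section 4 the proofs of Theorem B and Corollary C. We have not been able to remove the forcing hypothesis from Corollary C; see section 5.

*Notation.* We write $A\subseteq^*B$ if $A\setminus B$ is finite. $\mathrm{Fn}(I,J)$ is the set of finite partial functions from $I$ to $J$, ordered by reverse inclusion. We put $\min\emptyset=\infty$. The letter $\theta$ denotes a sufficiently large regular cardinal. For a filter $F$ on $\omega$, a set is *null* if its complement belongs to $F$, and *positive* otherwise. Names carry a dot.

## § 1. Splitting over models, and forcing notions

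**1.1. Versatile reals.** We shall preserve a property somewhat stronger than splitting. Given $x\in2^\omega$ and $\varepsilon\in2$, a finite set $t$ *has colour $\varepsilon$* if $x(m)=\varepsilon$ for all $m\in t$. Thus the empty set has both colours.

Let $N$ be a countable model. We call $x$ *versatile over $N$* if the following holds for both $\varepsilon\in 2$:

> whenever $\langle t_j;\,j\in\omega\rangle\in N$ is a sequence of finite subsets of $\omega$ of bounded size with $\min t_j\ge j$, some $t_j$ has colour $\varepsilon$.

Passing to subsequences, we see that if a sequence in $N$ has bounded sizes and $\min t_j\to\infty$, then infinitely many of its terms have colour $\varepsilon$. In particular $x$ splits every infinite subset of $\omega$ in $N$. The reals versatile over $N$ form a comeager set.

**1.2. Laver forcing with a filter.** Let $F$ be a proper filter on $\omega$ containing the cofinite sets. The conditions of $\mathbb L(F)$ are trees of strictly increasing finite sequences which have a stem, and in which every node extending the stem has its set of immediate successors in $F$. They are ordered by inclusion.

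Conditions with the same stem are compatible, so $\mathbb L(F)$ is ccc. The generic real is dominating, and its range is almost contained in every member of $F$.

A sequence $s$ *favours* a statement $\varphi$ if no condition with stem $s$ forces $\neg\varphi$. We shall use two immediate facts.

- If some condition with stem $s$ forces $\varphi$, then $s$ favours $\varphi$.
- If $s^\frown n$ favours $\varphi$ for a positive set of $n$, then so does $s$.

**1.3. Iterations.** Assume $CH$, and let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha;\,\alpha<\omega_2\rangle$ be a countable support iteration of proper forcings of size at most $\aleph_1$. Then $\mathbb P_{\omega_2}$ is proper and $\aleph_2$-cc, and forces $2^\omega\le\aleph_2$. For $\alpha<\omega_2$, the forcing $\mathbb P_\alpha$ has a dense subset of size at most $\aleph_1$ and preserves $CH$. Every set of $\aleph_1$ reals in the final model belongs to an intermediate model. See [A] for these facts.

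## § 2. A generic filter

**2.1.** Throughout this section assume $CH$. Fix an enumeration $\langle f_\delta;\,\delta<\omega_1\rangle$ of $\omega^\omega$, and an arbitrary sequence $\langle x_\delta;\,\delta<\omega_1\rangle$ in $2^\omega$.

We say that $f$ is *canonical on $Z$* if, after finitely many points are removed from $Z$, it is constant or one-to-one there. We shall construct reals $y_\delta\in 2^\omega$. For $h\in\mathrm{Fn}(\omega_1,2)$ we write
$$[h]:=\{n;\ y_\alpha(n)=h(\alpha)\text{ for all }\alpha\in\mathrm{dom}(h)\}.$$

**Lemma.** *There are $y_\delta\in2^\omega$ and $Y_\delta\subseteq\omega$, for $\delta<\omega_1$, with the following properties.*

(1) *$Y_\delta\subseteq^*Y_\alpha$ for $\alpha<\delta$, and $[h]\cap Y_\delta$ is infinite for all $h$ and $\delta$.*

(2) *The set of $h$ such that $f_\delta$ is canonical on $[h]\cap Y_\delta$ is dense and open in $\mathrm{Fn}(\omega_1,2)$.*

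(3) *Let $N\prec H(\theta)$ be countable and contain all these sequences. Put $\delta=N\cap\omega_1$, and suppose $x_\delta$ is versatile over $N$. If $f\in N\cap\omega^\omega$, $h\in\mathrm{Fn}(\delta,2)$, $\alpha<\delta$, and $f$ is finite-to-one on $[h]\cap Y_\alpha$, then*
$$x_\delta(f(n))=y_\delta(n)\quad\text{for almost all }n\in[h]\cap Y_\delta .$$

The purpose of (3) is that the single bit $y_\delta$ controls $x_\delta\circ f$ for all these $f$ at once.

*Proof.* We proceed by recursion. At stage $\delta$ we ensure that $Y_\delta\subseteq^* Y_\alpha$ for $\alpha<\delta$, and that $[h]\cap Y_\delta$ is infinite for $h\in\mathrm{Fn}(\delta+1,2)$. This gives (1).

*Choice of $y_\delta$.* Call a triple $(\gamma,h,\alpha)$ *relevant* if $\gamma,\alpha<\delta$, $h\in\mathrm{Fn}(\delta,2)$, and $f_\gamma$ is finite-to-one on $[h]\cap Y_\alpha$. List the relevant triples, and also the ordinals below $\delta$, in type at most $\omega$. Let $\langle(h_j,\varepsilon_j);\,j\in\omega\rangle$ list $\mathrm{Fn}(\delta,2)\times2$ with each pair occurring infinitely often.

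By the inductive hypothesis we can choose $n_0<n_1<\cdots$ so that $n_j\in[h_j]$, and $n_j\in Y_\alpha$ for the first $j$ listed ordinals $\alpha$. Whenever possible we also require:

$(\dagger)$ if $(\gamma,h,\alpha)$ is among the first $j$ relevant triples and $n_j\in[h]$, then $x_\delta(f_\gamma(n_j))=\varepsilon_j$.

Put $Y=\{n_j;\,j\in\omega\}$ and $y_\delta(n_j)=\varepsilon_j$, and let $y_\delta$ be $0$ outside $Y$. Then $Y\cap[h]$ is infinite for every $h\in\mathrm{Fn}(\delta+1,2)$.

*Choice of $Y_\delta$.* In this part all finite functions belong to $\mathrm{Fn}(\delta+1,2)$. Say that $Z$ is *dense below $h$* if $Z\cap[h']$ is infinite for all $h'\supseteq h$. If $Y\cap[h]$ is the union of finitely many sets, then one of them is dense below some extension of $h$. Otherwise finitely many successive extensions would give an $h'$ with $Y\cap[h']$ finite.

We claim that every $h$ has an extension $h'$ for which there is a set $Z_{h'}\subseteq Y\cap[h']$, dense below $h'$, on which $f_\delta$ is constant or one-to-one. This is clear if some set $Y\cap f_\delta^{-1}\{m\}$ is dense below an extension of $h$. If not, then $f_\delta$ has infinite range on $Y\cap[h']$ for every $h'\supseteq h$. We can then choose points with pairwise distinct values, infinitely many from each of these countably many sets. They form the required set $Z_h$.

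Take a maximal antichain $H$ of such functions $h'$, and put $Y_\delta=\bigcup_{h'\in H}Z_{h'}$. This set meets every $[h]$ infinitely. The sets $[h']$, $h'\in H$, are pairwise disjoint, so $[h']\cap Y_\delta=Z_{h'}$ for $h'\in H$. Since $H$ is also a maximal antichain of $\mathrm{Fn}(\omega_1,2)$, property (2) follows.

*Verification of (3).* Let $N$ and $\delta$ be as in (3). Every $f\in N\cap\omega^\omega$ is $f_\gamma$ for some $\gamma<\delta$. So it suffices to show that $(\dagger)$ could be met for every $j$.

Extend $h_j$ to $h'\in\mathrm{Fn}(\delta,2)$ whose domain contains the domains occurring in the first $j$ relevant triples. Intersect $[h']$ with the sets $Y_\alpha$, where $\alpha$ is one of the first $j$ listed ordinals or occurs in one of these triples. The resulting set $Z$ is infinite and belongs to $N$.

For each of these triples $(\gamma,h,\alpha)$, either $Z\cap[h]=\emptyset$, or $Z\subseteq[h]$ and $f_\gamma$ is finite-to-one on $Z$. For $n\in Z$, let $t_n$ be the set of values $f_\gamma(n)$ for triples of the second kind. Then $|t_n|\le j$, $\min t_n\to\infty$, and the sequence lies in $N$. By versatility, $x_\delta$ is constantly $\varepsilon_j$ on $t_n$ for infinitely many $n\in Z$. Any sufficiently large such $n$ can serve as $n_j$. $\square$

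**2.2.** Let $\mathbb C=\mathrm{Fn}(\omega_1,\{0,1,*\})$. For $r\in\mathbb C$, let $r^\circ$ be the restriction of $r$ to the coordinates where its value is not $*$. A *corner* of $r$ is a function $h:\mathrm{dom}(r)\to2$ extending $r^\circ$. Thus $[r^\circ]$ is the union of the finitely many sets $[h]$, where $h$ is a corner of $r$.

**Lemma.** *Given $r\in\mathbb C$ and finitely many functions in $\omega^\omega$, there are $r'\le r$ and $\alpha<\omega_1$ such that, for every corner $h$ of $r'$, all these functions are canonical on $[h]\cap Y_\alpha$.*

*Proof.* Take $\alpha$ above the indices of the functions. By 2.1 (1) and (2), the set $D$ of those $h$ for which they are all canonical on $[h]\cap Y_\alpha$ is dense and open. Let $E=r^{-1}\{*\}$, and list $2^E$ as $e_0,\dots,e_{k-1}$. Choose $r^\circ=h_0\subseteq\dots\subseteq h_k$, with domains disjoint from $E$, such that $h_{i+1}\cup e_i\in D$. Put $r'=r\cup h_k$. $\square$

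**2.3.** If $G\subseteq\mathbb C$ is generic, let $F$ be the filter generated in $V[G]$ by the sets
$$([r^\circ]\cap Y_\alpha)\setminus m\qquad(r\in G,\ \alpha<\omega_1,\ m\in\omega).$$
By 2.1 (1), these sets form a base of a proper filter containing the cofinite sets. Our forcing is
$$\mathbb Q:=\mathbb C*\mathbb L(\dot F).$$
It is ccc, and by $CH$ we may take it to have size $\aleph_1$.

**Lemma.** *Let $A$ be the range of the Laver real added by $\mathbb Q$. For every $f\in\omega^\omega\cap V$, the set $A$ is a finite union of sets on each of which $f$ is constant or one-to-one.*

*Proof.* By 2.2, there are $r\in G$ and $\alpha$ such that $f$ is canonical on $[h]\cap Y_\alpha$ for every corner $h$ of $r$. We have $A\subseteq^*[r^\circ]\cap Y_\alpha$. The finitely many exceptional points can be taken as singleton pieces. $\square$

## § 3. Preserving a versatile real

**3.1.** In 3.1 and 3.2 we keep the setting of section 2. Let $N$ and $\delta$ be as in 2.1 (3), so that $x:=x_\delta$ is versatile over $N$. Colours refer to $x$. Let $G\subseteq\mathbb C$ be a generic filter containing the condition $\{(\delta,*)\}$.

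**Lemma.** *In $V[G]$, let $X\in N[G]$ be $F$-positive. Let $\langle t_n;\,n\in X\rangle\in N[G]$ be a sequence of finite subsets of $\omega$ of bounded size, such that $\{n\in X;\ m\in t_n\}$ is null for every $m$. Then, for both $\varepsilon\in2$, the set $\{n\in X;\ t_n\text{ has colour }\varepsilon\}$ is positive.*

*Proof.* If $t_n=\emptyset$ for a positive set of $n$, we are done. So we may assume $1\le|t_n|\le k$ for all $n\in X$. Take names $\dot X$ and $\langle \dot t_n\rangle$ in $N$. As $\mathbb C$ is ccc, some condition in $G\cap N$ forces that they satisfy these assumptions.

Suppose the conclusion fails for $\varepsilon$. Then there are $r\in G$ below that condition, $\beta<\omega_1$ and $m_0\in\omega$ such that $r(\delta)=*$ and
$$r\Vdash\text{“}\dot t_n\text{ does not have colour }\varepsilon\text{ for any }n\in(\dot X\cap[r^\circ]\cap Y_\beta)\setminus m_0\text{”}.$$
Put $p=r\restriction\delta$. Then $p\in N$, and $p$ forces the assumptions on $\dot X$ and $\langle \dot t_n\rangle$.

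We now work in $V$. Let
$$T(n):=\{t;\ \text{some }p'\le p\text{ forces “}n\in\dot X\text{ and }\dot t_n=t\text{”}\}.$$
The function $T$ belongs to $N$. If $t\in T(n)$, a witness $p'$ can be found in $N$. Its domain is contained in $\delta$, so it is compatible with $r$. Hence:

$(*)$ if $n\in([r^\circ]\cap Y_\beta)\setminus m_0$, then no member of $T(n)$ has colour $\varepsilon$.

For $l\in\omega$ put
$$Z_l:=\{n\ge l;\ \min t\ge l\text{ for some }t\in T(n)\}.$$
These sets decrease. The condition $p$ forces each of them to be positive, since it forces $\dot X\setminus Z_l$ to be null.

For $n\in Z_0$, take the largest $l$ with $n\in Z_l$, and choose $g(n)\in T(n)$ with $\min g(n)\ge l$. Write $g(n)=\{g_1(n),\dots,g_k(n)\}$, allowing repetitions, and let each $g_i$ be $0$ outside $Z_0$.

Fix $l$. Apply 2.2 to $p$, the functions $g_1,\dots,g_k$, and the characteristic function of $Z_l$. We obtain $p_l\le p$ and $\alpha_l<\omega_1$. Since $p_l$ forces $[p_l^\circ]\cap Y_{\alpha_l}\in\dot F$, this set meets $Z_l$ infinitely. A characteristic function which is canonical on an infinite set is eventually constant there. So some corner $h_l$ of $p_l$ satisfies
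$$[h_l]\cap Y_{\alpha_l}\subseteq^*Z_l .$$
On this set each $g_i$ is eventually constant or finite-to-one. Let $u_l$ be the set of eventual values of those $g_i$ which are eventually constant. Then $|u_l|\le k$ and $\min u_l\ge l$.

By elementarity, we may choose the $g_i$ and the sequence $\langle h_l,\alpha_l,u_l;\,l\in\omega\rangle$ in $N$. In particular $h_l\in\mathrm{Fn}(\delta,2)$ and $\alpha_l<\delta$. By versatility, fix $l$ such that $u_l$ has colour $\varepsilon$.

Now $h_l$ extends $r^\circ\restriction\delta$, and $\delta\notin\mathrm{dom}(r^\circ)$. Therefore
$$h:=h_l\cup\{(\delta,\varepsilon)\}\cup r^\circ$$
is a function. Let $\gamma=\max\{\beta,\delta\}$, and take a sufficiently large $n\in[h]\cap Y_\gamma$. Then $n\in Z_l$ and $n\in([r^\circ]\cap Y_\beta)\setminus m_0$.

If $g_i$ is eventually constant on $[h_l]\cap Y_{\alpha_l}$, then $g_i(n)\in u_l$, so $x(g_i(n))=\varepsilon$. For the remaining $i$, property 2.1 (3) gives $x(g_i(n))=y_\delta(n)=\varepsilon$. Thus $g(n)\in T(n)$ has colour $\varepsilon$, contrary to $(*)$. $\square$

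Taking $X=\omega$, we see that $x$ is versatile over $N[G]$.

**3.2.** The next step is a rank argument of the kind introduced by Baumgartner and Dordal [BD] and used in [Br, 2.1]. Brendle and Hrušák [BH] applied such ranks to $\mathbb L(F)$ in order to preserve $\omega$-hitting families.

**Lemma.** *If $H\subseteq\mathbb L(F)$ is generic over $V[G]$, then $x$ is versatile over $N[G][H]$.*

*Proof.* Work in $V[G]$. Let $\langle\dot t_j;\,j\in\omega\rangle\in N[G]$ be a sequence of names. We may assume that $|\dot t_j|\le k$ and $\min\dot t_j\ge j$ are forced for all $j$. Fix $\varepsilon\in2$. It suffices to show that every increasing sequence $s$ favours, for some $j$, the statement “$\dot t_j$ has colour $\varepsilon$”.

For each $j$ define a rank as follows.

- $rk_j(s)=0$ if $s$ favours “$\dot t_j=u$” for some $u$.
- Otherwise $rk_j(s)$ is the least $\xi$ such that $\{n;\ rk_j(s^\frown n)<\xi\}$ is positive.

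Every $s$ has a rank. If not, there would be a condition with stem $s$ in which all nodes extending $s$ are unranked. But the stem of any extension deciding $\dot t_j$ has rank $0$.

By recursion on rank we choose finite sets $u(s,j)$ with $|u(s,j)|\le k$ and $\min u(s,j)\ge j$. If $rk_j(s)=0$, let $u(s,j)$ be a value of $\dot t_j$ favoured by $s$. Otherwise let $u(s,j)$ be maximal under inclusion among the sets $u$ for which
$$X_u:=\{n;\ rk_j(s^\frown n)<rk_j(s)\text{ and }u\subseteq u(s^\frown n,j)\}$$
is positive. The empty set is such a set, and all such sets have size at most $k$. These definitions do not involve $x$, so we may assume that the function $(s,j)\mapsto u(s,j)$ lies in $N[G]$.

*Claim. If $u(s,j)$ has colour $\varepsilon$, then $s$ favours “$\dot t_j$ has colour $\varepsilon$”.*

We use induction on $rk_j(s)$. Rank $0$ is clear. For positive rank put $u=u(s,j)$. By maximality of $u$, each $m$ belongs to $u(s^\frown n,j)\setminus u$ only for a null set of $n\in X_u$. By 3.1, the set $u(s^\frown n,j)\setminus u$ has colour $\varepsilon$ for a positive set of $n\in X_u$. For these $n$ the whole set $u(s^\frown n,j)$ has colour $\varepsilon$, so $s^\frown n$ favours the statement. Hence $s$ favours it too. This proves the Claim.

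Given $s$, the sequence $\langle u(s,j);\,j\in\omega\rangle$ lies in $N[G]$. Since $x$ is versatile over $N[G]$, one of its terms has colour $\varepsilon$, and the Claim applies. $\square$

**3.3. The iteration.** Let $V$ satisfy $CH$, and fix an enumeration of its reals in type $\omega_1$. For $\delta<\omega_1$, choose $x_\delta\in2^\omega$ meeting the requirement in 1.1 for all sequences coded by the first $\delta$ reals. Then $x_{N\cap\omega_1}$ is versatile over every countable $N\prec H(\theta)$ containing the enumeration.

Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha;\,\alpha<\omega_2\rangle$ be the countable support iteration in which $\dot{\mathbb Q}_\alpha$ names the forcing of 2.3, constructed in $V^{\mathbb P_\alpha}$. The sequence $\langle x_\delta;\,\delta<\omega_1\rangle$ is the same at every stage. The other objects of 2.1 are chosen anew, which is possible because $CH$ holds in each intermediate model.

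Let $N\prec H(\theta)$ be countable and contain the enumeration, the sequence of the $x_\delta$, the iteration, and the sequence of names for these objects. Put $\delta=N\cap\omega_1$ and $x=x_\delta$. Call $q\in\mathbb P_\alpha$ *good* if it is $(N,\mathbb P_\alpha)$-generic and forces $x$ to be versatile over $N[\dot G_\alpha]$.

The following lemma adds one requirement to the usual proof that properness is preserved (see [A]). Dow [D] preserves $\aleph_0$-splitting families in a similar way.

**Lemma.** *Let $\alpha\le\beta\le\omega_2$ belong to $N$. Let $q\in\mathbb P_\alpha$ be good, and let $\dot p$ be a $\mathbb P_\alpha$-name such that*
$$q\Vdash\text{“}\dot p\in\mathbb P_\beta\cap N\text{ and }\dot p\restriction\alpha\in\dot G_\alpha\text{”}.$$
*Then there is a good $q'\in\mathbb P_\beta$ with $q'\restriction\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.*

*Proof.* We use induction on $\beta$, and may suppose $\alpha<\beta$.

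In the successor case, the inductive hypothesis allows us to assume $\beta=\alpha+1$. Work in $V[G_\alpha]$, where $q\in G_\alpha$. Then $N[G_\alpha]\cap\omega_1=\delta$. The condition $p(\alpha)=(r,\dot T)$ lies in $N[G_\alpha]$, so $\mathrm{dom}(r)\subseteq\delta$. Let $q'(\alpha)$ name
$$(r\cup\{(\delta,*)\},\dot T).$$
This condition is generic over $N[G_\alpha]$ because $\mathbb Q_\alpha$ is ccc. By 3.2 it forces that $x$ remains versatile.

Now let $\beta$ be a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in $N\cap\beta$. List the dense open subsets of $\mathbb P_\beta$ in $N$ as $D_n$, $n\in\omega$. Also list all pairs $(\langle\dot t^n_j;\,j\in\omega\rangle,\varepsilon_n)\in N$, where $\varepsilon_n\in 2$ and the $\dot t^n_j$ are $\mathbb P_\beta$-names forced to satisfy $\min\dot t_j^n\ge j$ and $|\dot t_j^n|\le k_n$ for some fixed $k_n\in\omega$.

Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct good conditions $q_n\in\mathbb P_{\alpha_n}$ and $\mathbb P_{\alpha_n}$-names $\dot p_n$ such that
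$$q_n\Vdash\text{“}\dot p_n\in\mathbb P_\beta\cap N\text{ and }\dot p_n\restriction\alpha_n\in\dot G_{\alpha_n}\text{”}.$$

For the recursion step, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. For every $j$ there is $p^j\le p_n$ in $D_n$ which decides $\dot t^n_j$, say as $t_j$, and satisfies $p^j\restriction\alpha_n\in G_{\alpha_n}$. Choose the sequence $\langle p^j,t_j;\,j\in\omega\rangle$ in $N[G_{\alpha_n}]$. By genericity of $q_n$, each $p^j$ belongs to $N$. By versatility, some $t_j$ has colour $\varepsilon_n$.

Let $\dot p_{n+1}$ name the corresponding $p^j$. The inductive hypothesis, applied to $q_n$ and $\dot p_{n+1}\restriction\alpha_{n+1}$, gives $q_{n+1}$ with $q_{n+1}\restriction\alpha_n=q_n$.

Let $q'$ be the union of the $q_n$, extended trivially to $\beta$. As in the proof of preservation of properness, $q'$ forces $\dot p_n\in\dot G_\beta$ for all $n$. So it is $N$-generic, and for every $n$ it forces some $\dot t^n_j$ to have colour $\varepsilon_n$. Thus $q'$ is good. $\square$

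**3.4. Proof of Theorem A.** We force with $\mathbb P_{\omega_2}$. By 1.3, cardinals are preserved and $2^\omega=\aleph_2$. Every family of $\aleph_1$ functions appears at an intermediate stage, and Lemma 2.3, applied at that stage, gives (b). In particular $\mathfrak s(\mathfrak{pr})=\aleph_2$.

For (a), let $p\in\mathbb P_{\omega_2}$, and let $\langle\dot B_n;\,n\in\omega\rangle$ be a sequence of names for infinite subsets of $\omega$. Choose $N$ as in 3.3 containing $p$ and this sequence. Lemma 3.3, with $\alpha=0$ and $\beta=\omega_2$, gives a good condition forcing $p\in\dot G$. This condition forces $x_{N\cap\omega_1}$ to split every $\dot B_n$. Hence $\{x_\delta;\,\delta<\omega_1\}$ witnesses $\mathfrak s_\omega=\aleph_1$. $\square$

## § 4. The need for dominating reals

**4.1.** Let $V[G]$ be as in Theorem B. In this section a *partition* is a partition $I=\langle I_m;\,m\in\omega\rangle$ of $\omega$ into consecutive nonempty finite intervals. We use the following standard consequence of unboundedness.

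(U) *For every partition $J\in V[G]$ there is a partition $I\in V$ such that infinitely many intervals of $I$ contain an interval of $J$.*

To see this, choose $H(n)$ so that $[n,H(n)]$ contains two intervals of $J$. Take a strictly increasing $f\in V$ with $f(n)>n$ for all $n$ and $f(n)>H(n)$ for infinitely many $n$. Let $I$ have left endpoints $0,f(0),f(f(0)),\dots$. Whenever $f(n)>H(n)$, the interval $[n,H(n)]$ lies in two consecutive intervals of $I$. One of them then contains an interval of $J$.

A pair $(x,I)$, where $x\in2^\omega$ and $I$ is a partition, *separates* $B$ if $x$ takes both values on $B\cap I_m$ for infinitely many $m$. The next lemma is essentially the block splitting argument of [KW].

**Lemma.** *Given infinite sets $B_i\subseteq\omega$, $i\in\omega$, in $V[G]$, there is a pair $(x,I)\in V$ which separates all of them.*

*Proof.* Choose $J$ so that $J_j$ meets $B_0,\dots,B_j$, and take $I'\in V$ as in (U). Let $z\in V$ split the set of those $m$ for which $I'_m$ contains an interval of $J$. Let $x$ have the constant value $z(m)$ on $I'_m$. Then $x\in V$ splits every $B_i$.

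Now apply (U) to a partition whose $j$-th interval contains points of both colours from each of $B_0,\dots,B_j$. $\square$

**4.2.** Suppose pairs $(x_\alpha,I^\alpha)$ are given for the ordinals $\alpha$ below some bound. Let $\ell_\alpha(n)$ be the least element of the interval of $I^\alpha$ containing $n$. For finite sets $E$ of these ordinals define functions $\ell_E,S_E\in\omega^\omega$ as follows. Let $\ell_\emptyset$ be the identity and $S_\emptyset=0$. If $\alpha$ is above all members of $E$, put
$$S_{E\cup\{\alpha\}}:=S_E+x_\alpha\circ\ell_E,\qquad \ell_{E\cup\{\alpha\}}:=\ell_\alpha\circ\ell_E .$$
Each $\ell_E$ is finite-to-one. A new summand is constant on the fibres of $\ell_E$, so it cannot cancel the variation already present in a fibre.

For $B\subseteq\omega$ and a nonempty finite $u\subseteq\omega$ let
$$B(E,u):=\{v;\ S_E\text{ takes all values in }u\text{ on }B\cap\ell_E^{-1}\{v\}\}.$$
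Call $\alpha$ *useful for $B$* if $(x_\alpha,I^\alpha)$ separates every infinite set $B(E,u)$ with $E\subseteq\alpha$. Each useful ordinal lengthens an interval of attained values by one, much as in Todorcevic's oscillation arguments [T].

**Lemma.** *If $B$ is infinite and $E$ contains $k$ ordinals useful for $B$, then there are $k+1$ consecutive values each of which $S_E$ takes infinitely often on $B$.*

*Proof.* We show by induction on $|E|$ that $B(E,u)$ is infinite for some interval $u$ of length $k+1$. For $E=\emptyset$ take $u=\{0\}$.

Suppose $B(E,u)$ is infinite and $\alpha$ is above $E$. For $v\in B(E,u)$, the function $S_{E\cup\{\alpha\}}$ takes all values in $u+x_\alpha(v)$ on the part of $B$ which $\ell_{E\cup\{\alpha\}}$ sends to $\ell_\alpha(v)$.

The function $x_\alpha$ has a constant value $\varepsilon$ on an infinite subset of $B(E,u)$. Hence $B(E\cup\{\alpha\},u+\varepsilon)$ is infinite, which suffices if $\alpha$ is not useful.

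If $\alpha$ is useful, infinitely many intervals of $I^\alpha$ contain points $v,v'\in B(E,u)$ with $x_\alpha(v)=0$ and $x_\alpha(v')=1$. Hence $B(E\cup\{\alpha\},u\cup(u+1))$ is infinite. $\square$

**4.3. Proof of Theorem B.** Let $B\in V[G]$ be an infinite subset of $\omega$, with name $\dot B$. Take $p\in G$ forcing that $\dot B$ is infinite and that the hypotheses on the extension hold. In $V$, list a dense set of conditions below $p$ as $\langle p_\alpha;\,\alpha<\omega_1\rangle$, with each occurring cofinally often.

Still in $V$, choose recursively pairs $(x_\alpha,I^\alpha)$ and conditions $q_\alpha\le p_\alpha$ such that $q_\alpha$ forces $\alpha$ to be useful for $\dot B$. This is possible by 4.1, because the sets $\dot B(E,u)$ with $E\subseteq\alpha$ are countable in number and depend only on the earlier pairs.

By density, unboundedly many $q_\alpha$ belong to $G$. As $\omega_1$ is preserved, some $\delta<\omega_1$ has infinitely many useful ordinals below it. In $V$, write $\delta$ as an increasing union of finite sets $E_m$. The sequence $\langle S_{E_m};\,m\in\omega\rangle$ belongs to $V$.

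In $V[G]$, let $k(m)$ be the number of useful ordinals in $E_m$. Then $k(m)\to\infty$. By 4.2, there is an interval $u_m$ of length $k(m)+1$ whose values $S_{E_m}$ takes infinitely often on $B$. Two applications of (U) now combine these functions into one.

First choose a partition each of whose intervals $[a,b)$ satisfies
$$u_m\subseteq S_{E_m}[B\cap[a,b)]\quad\text{for all }m\le a,$$
and let $I\in V$ be given by (U). If $[a,b)\subseteq I_m$, then $m\le a$. Therefore
$$L:=\{m;\ u_m\subseteq S_{E_m}[B\cap I_m]\}$$
is infinite.

Next choose a partition each of whose intervals $[a,b)$ contains some $m\in L$ with $k(m)\ge a$, and let $I'\in V$ be given by (U). Define $w(m)=i+1$ for $m\in I'_i$. Then $w\in V$ and $w(m)\to\infty$. If $[a,b)\subseteq I'_i$, then $i\le a$. So $w(m)\le k(m)+1$ for infinitely many $m\in L$.

Finally, define $f\in V$ by
$$f(n):=S_{E_m}(n)\bmod w(m)\qquad(n\in I_m).$$
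For the infinitely many $m$ just found, $f$ maps $B\cap I_m$ onto $\{0,\dots,w(m)-1\}$. Thus $f$ completely splits $B$. $\square$

**4.4. Proof of Corollary C.** Suppose $\mathfrak b=\mathfrak s=\aleph_1$ in the extension $W$. Fix an unbounded family and a splitting family of size $\aleph_1$. There is an intermediate model $V_1$ of $CH$ containing both, such that each real of $W$ lies in an intermediate extension of $V_1$ by a forcing with a dense subset of size at most $\aleph_1$.

For iterations this follows from 1.3. For ccc forcing, use the fact that under $CH$ any $\aleph_1$ elements of a complete ccc Boolean algebra generate a complete subalgebra of size at most $\aleph_1$.

Theorem B applies to each of these extensions of $V_1$. So $\omega^\omega\cap V_1$ witnesses $\mathfrak s(\mathfrak{pr})=\aleph_1$ in $W$. $\square$

By Raghavan's inequality, $\mathfrak b=\mathfrak s=\aleph_1$ also implies $\mathrm{cov}^*(\mathcal Z_0)=\aleph_1$ in all these models.

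## § 5. Questions

In 4.3 we used the small dense set to find, before knowing $B$, a sequence with many useful terms. We do not know how to do without it.

(1) *Is $\mathfrak s(\mathfrak{pr})\le\max\{\mathfrak b,\mathfrak s\}$ a theorem of $ZFC$?*

The construction in 2.1 depends on $CH$, and the iteration on countable supports. Our method therefore says nothing about larger values.

(2) *Is $\mathfrak s_\omega^+<\mathfrak s(\mathfrak{pr})$ consistent? Is $\aleph_1<\mathfrak s_\omega<\mathfrak s(\mathfrak{pr})$?*
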